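\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\dom{{\rm dom}}
\def\ran{{\rm ran}}
\def\h{\mathfrak h}
\def\F{\mathfrak F}
\def\K{\mathfrak K}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\BB{\mathbb B}
\def\VV{\mathbb V}
\def\dG{{\rm d}\Gamma}
\def\wH{\widehat H}
\def\tH{\widetilde H}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{On the ultraviolet threshold of $H+A^{*}+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=K+\dG(\omega)$ be the free Hamiltonian of a source and a boson field, and let $A$ be an annihilation operator with form factor $v$. For a source at rest, the existing resolvent constructions of $H+A^{*}+A$ stop at $\omega^{-1}v\in L^{2}$. We prove that the exact threshold is $\omega^{-3/2}v\in L^{2}$. When this condition fails, removing the ultraviolet cutoff freezes the source, however its Hilbert space, its Hamiltonian and the coupling are chosen at each cutoff. When it holds, the massive spin-boson Hamiltonian with renormalized coupling and level splitting converges in norm resolvent sense, after a Bogoliubov transformation, and the source remains dynamical. The limit is built from a Kre\u\i n singular perturbation of $\omega^{2}$. If $v$ is at least as singular as a point source for the Klein--Gordon field in $\RE^{3}$, we obtain a two-parameter family of non-Gaussian limits, with a quartic interaction concentrated at the source. If $v$ is more singular by a power, we also show that the source freezes outside the window of bare parameters which produces this family.
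\end{abstract}

\maketitle

\section{Introduction}

Hamiltonians of the form $H+A^{*}+A$, with $A$ a singular annihilation operator, can be defined without cutoff by dressing transformations \cite{N}, by interior-boundary conditions \cite{LSTT}, \cite{LS}, \cite{L}, and, as Posilicano has shown, by iterating Kre\u\i n's resolvent formula \cite{P20}, \cite{P24} (see \cite{CMNP} for the Lee model). The basic hypothesis of the abstract theory is that $A$ is $H$-bounded. For a source at rest with finitely many levels, a field with dispersion $\omega\ge1$ and $A=B\otimes a(v)$, this means
\be\label{old}
\omega^{-1}v\in L^{2}\,.
\ee
The constructions for spin-boson models in \cite{DM}, \cite{HLV} reach the same condition. Beyond it, Dam and M\o ller \cite{DM} proved that self-energy renormalization gives a limit which is independent of the two-level system. Yet \eqref{old} already fails for a point source of a relativistic scalar field in three space dimensions. Falconi, Hinrichs and Valent\'\i n Mart\'\i n \cite{FHV1}, \cite{FHV2} have gone past \eqref{old} by a non-unitary dressing and a change of the scalar product, which is a different notion of limit from the spectral one considered here. The question remains how singular $v$ can be if all the parameters of the source may be renormalized and the cutoff Hamiltonians are required to have a nontrivial resolvent limit.

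Our aim is to answer this question. The threshold turns out to be
\be\label{new}
\omega^{-3/2}v\in L^{2}\,,
\ee
see Theorem \ref{main}. Suppose first that \eqref{new} fails. Then the operator $B$ which couples the source to the field becomes \emph{static}: the matrix elements of its time derivative between states of bounded excitation energy tend to zero uniformly (Theorem \ref{nogo}). This holds for every source, with arbitrary counterterms acting on it and arbitrary coupling constants, and the field is left with the dynamics of a van Hove model. Point dipoles in quantum electrodynamics and the Chew--Low model are in this class.

Suppose next that \eqref{new} holds. Then a two-level source is enough. We renormalize both parameters of the spin-boson Hamiltonian
$$
\wH_{\La}=\Delta_{\La}\sigma_{1}+\dG(\omega)+g_{\La}\sigma_{3}\big(a^{*}(v_{\La})+a(v_{\La})\big)
$$
and prove norm resolvent convergence, after a Bogoliubov transformation, to a Hamiltonian whose source is not static (Theorems \ref{conv} and \ref{dyn}). If $w_{\La}:=2\|\omega^{-1/2}v_{\La}\|^{2}$ grows at least linearly in the cutoff $\La$, we obtain the limits
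$$
H_{\lambda,\alpha}=\dG(\Omega)+\lambda :\!x^{4}\!:+\frac\alpha2:\!x^{2}\!:\,,\qquad\lambda>0\,,\ \alpha\in\RE\,.
$$
Here $\Omega^{2}$ is a singular perturbation of $\omega^{2}$ given by Kre\u\i n's formula and $x$ is the coefficient of the singular part of the field. The Euclidean field of $H_{\lambda,\alpha}$ is not Gaussian. For a Klein--Gordon field in $\RE^{3}$ this is a quantized version of the concentrated nonlinearities studied in \cite{NP}. If $w_{\La}$ grows like a higher power of $\La$, then the window of bare parameters used in this construction is the only one in which the source can remain dynamical (Theorem \ref{window}). In particular, $g_{\La}$ must then diverge.

The two halves meet because \eqref{new} is exactly the condition under which $\omega^{2}$, restricted to the functions annihilated by $\omega^{1/2}v$, fails to be essentially self-adjoint. Thus singular perturbation theory still governs the problem beyond \eqref{old}, provided it is applied to the classical wave equation.

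Several of the ideas have earlier sources. The bound behind Theorem \ref{nogo} is an operator form of the $f$-sum rule, akin to the spectral argument for the triviality of the Lee model \cite{KP} and to infrared bounds \cite{FSS}. The emergence of a quartic potential from a two-level system near its instability is known for the one-mode Rabi model \cite{HPP}, and is analogous to the approximation of $\phi^{4}$ by Ising models \cite{SG}. The estimates on the quartic term are Nelson's, as presented in \cite{S}.

In Section 2 we prove the a priori bound for general $H+A^{*}+A$. In Section 3 we construct $\Omega$ and $H_{\lambda,\alpha}$ and study their approximation by regular Hamiltonians. Section 4 treats the spin-boson model, and Subsection \ref{QFT} contains the applications. From Section 3 on the field is massive. We do not treat scattering theory, and we do not classify the limits when $w_{\La}$ grows exactly linearly; in that case further limits at fixed coupling are expected \cite{Leg}.

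\subsection{Notations.}
\begin{itemize}
\item $\h=L^{2}(X)$ for a $\sigma$-finite measure space $X$, and $\omega\ge0$ is a measurable function on $X$. A \emph{form factor} is a function $v$ such that $v_{\La}:=1_{\{\omega\le\La\}}v\in\h$ for every $\La$.
\item $\F$ is the boson Fock space over $\h$, $a(f)$ is antilinear in $f$, and $\phi(f):=a^{*}(f)+a(f)$.
\item If $T\ge m>0$ is a real self-adjoint operator in $\h$ and $h$ is real, then $\varphi_{T}(h):=\phi((2T)^{-1/2}h)$ and $\pi_{T}(h):=\phi(i(T/2)^{1/2}h)$. We omit the index when $T=\omega$.
\item If $L$ is self-adjoint and bounded from below, then $L^{\circ}:=L-\inf\sigma(L)$. We write $P_{E}:=1_{[0,E]}(L^{\circ})$, where $L$ is the Hamiltonian under discussion. Notice that
\be\label{ad}
\|[L,Y]\|\le E\,\|Y\|\qquad\text{whenever $Y=P_{E}YP_{E}$.}
\ee
\item $c$, $C$ are positive constants independent of the cutoff. Statements involving $\La$ are meant for all sufficiently large $\La$.
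\end{itemize}

\section{An a priori bound and static sources.}

Let $K$ be self-adjoint and bounded from below in a Hilbert space $\K$, and set $H:=K\otimes1+1\otimes\dG(\omega)$. Let $V:\K\to\K\otimes\h$ be such that $V$ and $\omega^{-1/2}V$ are bounded, and put $V(f):=(1\otimes\langle f|)V$. We denote by $A^{*}$ the creation operator associated with $V$, so that $[a(f),A^{*}]=V(f)$. If $V=B\otimes v$, then $A^{*}=B\otimes a^{*}(v)$ and $V(f)=\langle f,v\rangle B$. By the Rellich--Kato theorem,
$$
\wH:=H+A^{*}+A
$$
is self-adjoint on $\dom(H)$ and bounded from below. The constants in the next lemma do not depend on $K$ or $V$.

\begin{lemma}\label{apriori}
Let $f\in\h$ vanish outside $\{1\le\omega\le M\}$ for some $M$. Then, for any $E>0$,
\begin{align}
\|[\wH,P_{E}\,\phi(f)P_{E}]\|&\le2\sqrt E\,\|\omega^{1/2}f\|\,,\label{fsum}\\
\|[\wH,P_{E}V(f)P_{E}]\|&\le2\sqrt E\,(1+E)\,\|\omega^{3/2}f\|\,.\label{Vbound}
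\end{align}
\end{lemma}
\begin{proof}
The Weyl operator $e^{it\phi(f)}$ preserves $\dom(H)$ and shifts the annihilation operators by numbers. Since $A^{*}+A$ is linear in the field, one has, as forms on $\dom(H)$,
$$
0\le e^{-it\phi(f)}\wH^{\circ}e^{it\phi(f)}=\wH^{\circ}+t\,i[\wH,\phi(f)]+t^{2}\|\omega^{1/2}f\|^{2}\,,\qquad t\in\RE\,.
$$
Take the expectation in a unit vector of $\ran(P_{E})$. The discriminant of the resulting polynomial in $t$ is not positive, which gives \eqref{fsum}. By $2a(f)=\phi(f)+i\phi(if)$, the same bound holds with $a(f)$ in place of $\phi(f)$. The canonical commutation relations give
\be\label{pull}
P_{E}V(f)P_{E}=-[\wH,P_{E}\,a(f)P_{E}]-P_{E}\,a(\omega f)P_{E}\,.
\ee
Commuting with $\wH$ and using \eqref{ad}, we bound the left side of \eqref{Vbound} by $2\sqrt E\,(E\|\omega^{1/2}f\|+\|\omega^{3/2}f\|)$.
\end{proof}

\begin{definition}\label{static}
Let $\wH_{n}$ be a sequence of Hamiltonians as above, with spectral projections $P_{E,n}$. A sequence of bounded operators $B_{n}$ on $\K_{n}$ is \emph{static} if
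$$
\lim_{n\uparrow\infty}\|[\wH_{n},P_{E,n}B_{n}P_{E,n}]\|=0\qquad\text{for every $E>0$.}
$$
\end{definition}

\begin{theorem}\label{nogo}
Let $v_{1},\dots,v_{N}$ be form factors such that no nontrivial linear combination of the functions $1_{\{\omega\ge1\}}\omega^{-3/2}v_{i}$ belongs to $\h$. For each $n$ let $\K_{n}$ and $K_{n}$ be arbitrary, and let
$$
V_{n}=\sum_{i=1}^{N}B_{i,n}\otimes v_{i,n}\,,
$$
where the $B_{i,n}$ are arbitrary bounded operators, $v_{i,n}$ and $\omega^{-1/2}v_{i,n}$ belong to $\h$, and $v_{i,n}\to v_{i}$ in $L^{2}(\{1\le\omega\le M\})$ for every $M$. Then each sequence $B_{i,n}$ is static.
\end{theorem}
\begin{proof}
Let $G^{M}$ be the matrix with entries $\int_{1\le\omega\le M}\omega^{-3}\bar v_{k}v_{l}$, and let $G_{n}^{M}$ be defined in the same way from the $v_{k,n}$. As $M\uparrow\infty$, the quadratic form of $G^{M}$ increases to $+\infty$ at every point of the unit sphere of $\CO^{N}$, hence uniformly by compactness. So $\|(G^{M})^{-1}\|\to0$. For $M$ and then $n$ large, put
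$$
f:=1_{\{1\le\omega\le M\}}\,\omega^{-3}\sum_{l}\big((G_{n}^{M})^{-1}\big)_{li}\,v_{l,n}\,.
$$
Then $V_{n}(f)=B_{i,n}$ and $\|\omega^{3/2}f\|^{2}=((G_{n}^{M})^{-1})_{ii}$. Apply \eqref{Vbound}, and let first $n\uparrow\infty$ and then $M\uparrow\infty$.
\end{proof}

\begin{remark}
Static sources are trivial in the following sense. For $f$ as in Lemma \ref{apriori}, put $b_{n}(f):=P_{E,n}(a(f)+V_{n}(\omega^{-1}f))P_{E,n}$. By \eqref{pull} and Duhamel's formula, if the $B_{i,n}$ are static then
$$
\|e^{it\wH_{n}}b_{n}(f)e^{-it\wH_{n}}-b_{n}(e^{it\omega}f)\|\to0\,.
$$
So the field is a free field displaced by constants of motion, as in the van Hove model \cite{D1}. No bound on $\|B_{i,n}\|$ is assumed, so Theorem \ref{nogo} covers every renormalization of the coupling constants.
\end{remark}

\section{Singular perturbations and nonlinear point interactions.}

\subsection{Singular perturbations of $\omega^{2}$}
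From now on $\omega\ge1$, and $v\ne0$ is a form factor. Absorbing a phase, we take it real. Put
$$
u:=(2\omega)^{1/2}v\,,\qquad w_{\La}:=\|\omega^{-1}u_{\La}\|^{2}\,,\qquad
D_{\La}(\nu):=\int\frac{\nu^{2}}{\omega^{2}+\nu^{2}}\,\frac{u_{\La}^{2}}{\omega^{2}}\,,
$$
so that $\phi(v_{\La})=\varphi(u_{\La})$. With $R_{\nu}:=(\omega^{2}+\nu^{2})^{-1}$, $\nu\in\RE$, one has
\be\label{D}
\langle u_{\La},R_{\nu}u_{\La}\rangle=w_{\La}-D_{\La}(\nu)\le w_{\La}\min\{1,\La^{2}\nu^{-2}\}\,,\qquad
D_{\La}(\nu)\ge\tfrac12w_{\min\{|\nu|,\La\}}\,.
\ee
For $\kappa>0$ define $\Omega_{\La,\kappa}>0$ by $\Omega_{\La,\kappa}^{2}:=\omega^{2}-(w_{\La}+\kappa)^{-1}|u_{\La}\rangle\langle u_{\La}|$. Then
\be\label{krein}
(\Omega_{\La,\kappa}^{2}+\nu^{2})^{-1}=R_{\nu}+\frac{|R_{\nu}u_{\La}\rangle\langle R_{\nu}u_{\La}|}{\kappa+D_{\La}(\nu)}\,.
\ee
The operators $\Omega_{\La,\kappa}$ and $\omega$ coincide on $\{\omega>\La\}$. On the complement they are bounded, boundedly invertible, and differ by a trace class operator. By the standard diagonalization of quadratic Hamiltonians (see \cite{D2}), there is a unitary $\BB_{\La,\kappa}$ on $\F$ which conjugates $\varphi(h)$, $\pi(h)$ into $\varphi_{\Omega_{\La,\kappa}}(h)$, $\pi_{\Omega_{\La,\kappa}}(h)$, and a number $e_{\La}(\kappa)$, such that
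\be\label{bog}
\BB_{\La,\kappa}\Big(\dG(\omega)-\frac{\varphi(u_{\La})^{2}}{2(w_{\La}+\kappa)}\Big)\BB_{\La,\kappa}^{*}=\dG(\Omega_{\La,\kappa})+e_{\La}(\kappa)\,.
\ee
Consider the Euclidean covariance
$$
C_{\La,\kappa}(t):=(w_{\La}+\kappa)^{-2}\langle u_{\La},(2\Omega_{\La,\kappa})^{-1}e^{-|t|\Omega_{\La,\kappa}}u_{\La}\rangle\,.
$$
By \eqref{krein} and \eqref{D}, its Fourier transform is
\be\label{Chat}
\widehat C_{\La,\kappa}(\nu)=\frac1{\kappa+D_{\La}(\nu)}-\frac1{\kappa+w_{\La}}\le\frac{\min\{1,\La^{2}\nu^{-2}\}}{\kappa+D_{\La}(\nu)}\,.
\ee
We omit the index $\kappa$ when $\kappa=1$, and we set
$$
x_{\La}:=(w_{\La}+1)^{-1}\varphi_{\Omega_{\La}}(u_{\La})\,,\qquad c_{\La}:=C_{\La}(0)\,.
$$
Thus $c_{\La}$ is the vacuum variance of $x_{\La}$. We shall use the hypotheses
\be\label{H1}
\zeta:=\omega^{-2}u\in\h\,,
\ee
which is \eqref{new}, and
\be\label{H2}
w_{\La}\ge c\,\La\,.
\ee
Under \eqref{H1} we define $\Omega\equiv\Omega_{\infty}>0$ by
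$$
\Omega^{-2}:=\omega^{-2}+|\zeta\rangle\langle\zeta|\,.
$$
If $h\in\dom(\omega^{2})$ and $\langle u,h\rangle=0$, then $\Omega^{2}h=\omega^{2}h$. So $\Omega^{2}$ is a singular perturbation of $\omega^{2}$ in the sense of \cite{P01}.

\begin{lemma}\label{one}
Suppose \eqref{H1}. Then $\Omega_{\La}\ge m:=(1+\|\zeta\|^{2})^{-1/2}$ for all $\La\le\infty$, formula \eqref{krein} with $\kappa=1$ holds also for $\La=\infty$, and $x_{\La}=\varphi_{\Omega_{\La}}(\Omega_{\La}^{2}\zeta_{\La})$. As $\La\uparrow\infty$,
$$
\Omega_{\La}\to\Omega\,,\qquad\dG(\Omega_{\La})\to\dG(\Omega)\qquad\text{in norm resolvent sense,}
$$
and $\Omega_{\La}^{\pm1/2}h\to\Omega^{\pm1/2}h$ for $h\in\dom(\omega)$. If \eqref{H2} holds too, then
\be\label{logC}
c_{\La}\le C\log\La\,,\qquad C_{\La}(t)\le C\log(2+|t|^{-1})\,.
\ee
The last bound holds also for $C_{\infty}(t):=\frac12\langle\zeta,\Omega^{3}e^{-|t|\Omega}\zeta\rangle$.
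\end{lemma}
\begin{proof}
By \eqref{krein}, $\Omega_{\La}^{-2}=\omega^{-2}+|\zeta_{\La}\rangle\langle\zeta_{\La}|$, which converges in norm to $\Omega^{-2}$. This gives the lower bound, the convergence of $\Omega_{\La}$ and \eqref{krein} in the limit. The formula for $x_{\La}$ follows from $\Omega_{\La}^{2}\zeta_{\La}=(w_{\La}+1)^{-1}u_{\La}$. Moreover
$$
\|e^{-\dG(\Omega_{\La})}-e^{-\dG(\Omega)}\|\le\sup_{n}\,ne^{-m(n-1)}\|e^{-\Omega_{\La}}-e^{-\Omega}\|\to0\,.
$$
The convergence of $\Omega_{\La}^{1/2}h$ follows from the resolvent convergence and the uniform bound $\|\Omega_{\La}h\|\le\|\omega h\|$.

Under \eqref{H2}, formulae \eqref{D} and \eqref{Chat} give $\widehat C_{\La}(\nu)\le C\min\{(1+|\nu|)^{-1},\La\nu^{-2}\}$. Integration in $\nu$ bounds $c_{\La}$. Since $e^{-yt}\le C\int_{0}^{1/t}y(y^{2}+\nu^{2})^{-1}d\nu$ for $y,t>0$, the spectral theorem gives $C_{\La}(t)\le C\int_{0}^{1/|t|}\widehat C_{\La}$. Finally, $C_{\La}(t)\to C_{\infty}(t)$ for $t\ne0$.
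\end{proof}

\subsection{The quartic interaction}
Throughout the rest of this section \eqref{H1} and \eqref{H2} hold. We recall three standard facts (see \cite[Chapters I, III and V]{S}). Let $T\ge m$ be real. Realize $\F$ as $L^{2}(Q)$, with the $\varphi_{T}(h)$ acting as Gaussian random variables. Let $\varphi_{t}(h)$ be the stationary centered Gaussian process with covariance $\langle h,(2T)^{-1}e^{-|t-s|T}h'\rangle$, with law $\PP$. For a function $\xi$ on $Q$, let $\xi_{t}$ be its value on the field at time $t$.

First, if $\mathcal V\in L^{2}(Q)$ is bounded from below, then the Feynman--Kac--Nelson formula holds:
\be\label{FK}
\langle\xi,e^{-t(\dG(T)+\mathcal V)}\xi'\rangle=\EE\big[\bar\xi_{0}\,\xi'_{t}\,e^{-\int_{0}^{t}\mathcal V_{s}ds}\big]\,.
\ee
Second, by Nelson's hypercontractive estimate and H\"older's inequality, for any $t>0$ there are $r<2$ and $p<\infty$, depending only on $mt$, such that for every random variable $F$
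\be\label{HC}
|\EE[\xi_{0}\,\xi'_{t}\,F]|\le\|F\|_{p}\|\xi\|_{r}\|\xi'\|_{r}\,.
\ee
Third, a Gaussian polynomial $Y$ of degree at most four satisfies $\|Y\|_{q}\le(q-1)^{2}\|Y\|_{2}$ for $q\ge2$. Consequently, if $Z$ and $Z^{\ep}$, $0<\ep\le\frac12$, are such polynomials, then
\be\label{Nel}
\|Z-Z^{\ep}\|_{2}\le C_{1}\ep^{1/3}\ \text{ and }\ Z^{\ep}\ge-C_{1}\log^{2}\ep\quad\Longrightarrow\quad\|e^{-Z}\|_{p}\le C(p,C_{1})
\ee
for all $p<\infty$. Indeed, $\PP(Z<-C_{1}\log^{2}\ep-1)\le C\exp(-c\,\ep^{-1/6})$.

Let $\mathsf P(x):=\lambda x^{4}+\frac\alpha2x^{2}$ with $\lambda>0$, $\alpha\in\RE$. For $\La\le\infty$ and $\ep>0$ we take $T=\Omega_{\La}$ and define
$$
x_{\La}^{\ep}:=\varphi_{\Omega_{\La}}(\Omega_{\La}^{2}e^{-\ep\Omega_{\La}}\zeta_{\La})\,,\qquad
H_{\La}^{\ep}:=\dG(\Omega_{\La})+:\!\mathsf P(x_{\La}^{\ep})\!:\,,
$$
$$
Z_{\La}^{\ep}(t):=\int_{0}^{t}:\!\mathsf P(x_{\La}^{\ep})\!:_{s}\,ds\,,\qquad X_{\La}^{\ep}:=\int_{0}^{1}(x_{\La}^{\ep})_{s}\,ds\,.
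$$
Wick ordering refers to the vacuum.

\begin{lemma}\label{exp}
As $\ep\downarrow0$, $Z_{\La}^{\ep}(t)$ and $X_{\La}^{\ep}$ converge in every $L^{p}$, $p<\infty$, to limits $Z_{\La}(t)$ and $X_{\La}$. Moreover
$$
\|e^{-Z_{\La}(t)}\|_{p}+\|e^{-Z_{\La}(1)+\frac\lambda2X_{\La}^{4}}\|_{p}\le C_{p}\,,\qquad
\|e^{-Z_{\La}^{\ep}(t)}-e^{-Z_{\La}(t)}\|_{p}\le C_{p}\,\ep^{1/3}\,,
$$
uniformly in $\La\le\infty$, in $t,\ep\in(0,1]$, and in $(\lambda,\alpha)$ in compact subsets of $(0,\infty)\times\RE$.
\end{lemma}
\begin{proof}
The covariance of $(x_{\La}^{\ep})_{s}$ and $(x_{\La}^{\ep'})_{0}$ is $C_{\La}(|s|+\ep+\ep')$, and $C_{\La}$ is nonnegative and decreasing on $(0,\infty)$. For $n\le4$ and $\ep<\ep'$, Wick's rule therefore gives
\begin{align*}
\Big\|\int_{0}^{t}\big(:\!(x_{\La}^{\ep})^{n}\!:-:\!(x_{\La}^{\ep'})^{n}\!:\big)_{s}ds\Big\|_{2}^{2}
&\le2\,n!\int_{0}^{\infty}\big(C_{\La}(s+2\ep)^{n}-C_{\La}(s+\ep+\ep')^{n}\big)ds\\
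&\le2\,n!\int_{0}^{\ep'-\ep}C_{\La}(s)^{n}ds\,.
\end{align*}
By \eqref{logC} this is at most $C(\ep'-\ep)^{2/3}$, which proves the convergence. Next,
$$
:\!\mathsf P(x_{\La}^{\ep})\!:-\tfrac\lambda2(x_{\La}^{\ep})^{4}\ge-C(1+C_{\La}(2\ep))^{2}\ge-C\log^{2}\ep\,,\qquad \ep\le\tfrac12\,,
$$
and $(X_{\La}^{\ep})^{4}\le\int_{0}^{1}(x_{\La}^{\ep})_{s}^{4}ds$ by Jensen's inequality. Hence \eqref{Nel} applies to $Z_{\La}(t)$, to $Z_{\La}(1)-\frac\lambda2X_{\La}^{4}$, and to each $Z_{\La}^{\ep'}(t)$, the latter with approximants $Z_{\La}^{\ep'+\ep}(t)$. The last estimate follows from $|e^{-Z}-e^{-Z'}|\le|Z-Z'|(e^{-Z}+e^{-Z'})$.
\end{proof}

\begin{theorem}\label{limit}
As $\ep\downarrow0$, $H_{\infty}^{\ep}$ converges in norm resolvent sense to a self-adjoint operator $H_{\lambda,\alpha}$, bounded from below. It has a unique ground state $\Psi$, which is strictly positive and even in the field. The Euclidean field associated with $\Psi$ is not Gaussian.
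\end{theorem}
\begin{proof}
By \eqref{FK}, \eqref{HC} and Lemma \ref{exp}, for $t\in(0,1]$ the operators $e^{-tH_{\infty}^{\ep}}$ converge in norm to the operator $S_{t}$ with matrix elements $\EE[\bar\xi_{0}\xi'_{t}e^{-Z_{\infty}(t)}]$. Taking powers, they converge for all $t>0$. The limit is a semigroup of positive operators with $\|S_{t}\|=\|S_{1}\|^{t}$. Since $e^{-Z_{\infty}(t)}\to1$ in $L^{1}$ as $t\downarrow0$, it is weakly continuous at $t=0$ on bounded functions. So it is strongly continuous, and $S_{t}=e^{-tH_{\lambda,\alpha}}$.

The operator $S_{1}$ is positivity improving, because the free semigroup is and $e^{-Z_{\infty}(1)}>0$ almost surely. By \eqref{HC} it maps $L^{2}$ boundedly into $L^{q}$ for some $q>2$. Gross's theorem \cite[Theorem 1]{G} states that the norm of a self-adjoint, positivity preserving operator on $L^{2}$ of a probability space with this mapping property is an eigenvalue. By the Perron--Frobenius theorem it is simple, with a strictly positive eigenvector $\Psi$. Uniqueness and the symmetry $\varphi\mapsto-\varphi$ show that $\Psi$ is even.

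On the time interval $[0,1]$, the Euclidean field associated with $\Psi$ has the law
\be\label{mu}
d\mu=\|S_{1}\|^{-1}\,\Psi_{0}\Psi_{1}\,e^{-Z_{\infty}(1)}\,d\PP\,,
\ee
which is equivalent to $\PP$. By \eqref{HC} and Lemma \ref{exp}, $\exp(\frac\lambda2X_{\infty}^{4})$ is $\mu$-integrable. Now $X_{\infty}$ is a limit in probability of linear functionals of the field. If $\mu$ were Gaussian, then $X_{\infty}$ would be Gaussian under $\mu$, hence constant. This is impossible, since under $\PP$ it is Gaussian with positive variance.
\end{proof}

\subsection{Approximations by regular Hamiltonians}

\begin{lemma}\label{approx}
Let $\mathsf P_{\La}(x)=\lambda'_{\La}x^{4}+\frac12\alpha'_{\La}x^{2}$, with $\lambda'_{\La}\to\lambda>0$ and $\alpha'_{\La}\to\alpha$. Let $\mathcal V_{\La}=\ :\!\mathsf P_{\La}(x_{\La})\!:-\,r_{\La}(x_{\La})$, where
$$
0\le r_{\La}(x)\le C\La^{-1}(1+x^{6})\,,\qquad\mathcal V_{\La}\ge-C\log^{2}\La\,.
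$$
Then $\tH_{\La}:=\dG(\Omega_{\La})+\mathcal V_{\La}$ satisfies $\|e^{-\tH_{\La}}-e^{-H_{\lambda,\alpha}}\|\to0$, and
\be\label{phi}
\varphi_{\Omega_{\La}}(h)^{2}\le C\|h\|^{2}(\tH_{\La}+C)\,.
\ee
The same bound holds for $\varphi_{\Omega}(h)$ and $H_{\lambda,\alpha}$.
\end{lemma}
\begin{proof}
Let $Z'$ be $Z_{\La}(1)$ for the polynomial $\mathsf P_{\La}$, and let $R:=\int_{0}^{1}r_{\La}(x_{\La})_{s}ds$. By \eqref{logC}, $\|R\|_{q}\le C\La^{-1}(q\log\La)^{3}$. Taking $q=\La^{1/4}$ we get $\PP(R>1)\le\exp(-\La^{1/4})$. On $\{R\le1\}$ one has $0\le e^{-Z'+R}-e^{-Z'}\le eRe^{-Z'}$, and everywhere $e^{-Z'}\le e^{-Z'+R}\le\exp(C\log^{2}\La)$. Together with Lemma \ref{exp}, this gives
\be\label{weights}
\big\|e^{-\int_{0}^{1}(\mathcal V_{\La})_{s}ds}-e^{-Z_{\La}(1)}\big\|_{p}\to0\qquad\text{for every $p<\infty$.}
\ee
By \eqref{FK}, \eqref{HC} and Lemma \ref{exp} it follows that $\limsup_{\La}\|e^{-\tH_{\La}}-e^{-H_{\La}^{\ep}}\|\le C\ep^{1/3}$. So it suffices to prove $\|e^{-H_{\La}^{\ep}}-e^{-H_{\infty}^{\ep}}\|\to0$ for fixed $\ep$.

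By Lemma \ref{one}, $x_{\La}^{\ep}=\phi(f_{\La})$ with real $f_{\La}\to f_{\infty}$ in $\h$. The potentials $:\!\mathsf P(x_{\La}^{\ep})\!:$ are polynomials in $x_{\La}^{\ep}$ with convergent coefficients and a common lower bound. Let $F$ be the minimum of the limit polynomial and a constant $N$; it is bounded and Lipschitz. By \eqref{FK} and \eqref{HC}, replacing the potentials by $F(\phi(f_{\La}))$ changes the semigroups at time one by an amount which is small when $N$ and $\La$ are large. The fields $\phi(f_{\La})$ commute and $\Omega_{\La}\ge m$, so
$$
\big\|\big(F(\phi(f_{\La}))-F(\phi(f_{\infty}))\big)(\dG(\Omega_{\La})+1)^{-1}\big\|\le C_{F}\|f_{\La}-f_{\infty}\|\to0\,.
$$
By Lemma \ref{one} and the Neumann series, $\dG(\Omega_{\La})+F(\phi(f_{\La}))$ converges in norm resolvent sense to $\dG(\Omega)+F(\phi(f_{\infty}))$. This proves the first assertion.

If $\|h\|=1$, then $\varphi_{t}(h)$ has variance at most $(2m)^{-1}$. For small $\delta>0$, the $L^{2p}$ norm of $\exp(\delta\int_{0}^{1}\varphi_{t}(h)^{2}dt)$ is therefore bounded, by Jensen's inequality. Then \eqref{FK}, \eqref{HC} and \eqref{weights} give $\tH_{\La}-\delta\min\{\varphi_{\Omega_{\La}}(h)^{2},N\}\ge-C$, uniformly in $N$ and $\La$. This is \eqref{phi}. The proof for $H_{\lambda,\alpha}$ is the same.
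\end{proof}

\section{Ultraviolet limits of the spin-boson model.}

We now take $\K=\CO^{2}$, $K=\Delta\sigma_{1}$ and $A=g\sigma_{3}\otimes a(v_{\La})$, that is,
$$
\wH_{\La}:=\Delta\sigma_{1}+\dG(\omega)+j\,\varphi(u_{\La})\,,\qquad j:=g\sigma_{3}\,.
$$
The parameters $g=g_{\La}>0$ and $\Delta=\Delta_{\La}>0$ depend on the cutoff. We use the coordinates
\be\label{par}
\lambda_{\La}:=\frac{w_{\La}}{8g^{2}}\,,\qquad\alpha_{\La}:=\frac{\Delta}{g^{2}}-w_{\La}-1+12\lambda_{\La}c_{\La}\,.
\ee
We often write $w$ for $w_{\La}$, and we put $p_{-}:=\frac12(1-\sigma_{1})$.

Let $h$ be real and supported where $\omega$ is bounded. Between vectors of bounded energy, the field equation reads
\be\label{field}
[\wH_{\La},[\wH_{\La},\varphi(h)]]=\varphi(\omega^{2}h)+\langle u_{\La},h\rangle\,j\,.
\ee
If $F$ is a real Lipschitz function, evaluated at $\varphi(h)$, then, as forms,
\be\label{gauge}
e^{-iF}\dG(\omega)e^{iF}=\dG(\omega)+i[\dG(\omega),F]+\tfrac12\|h\|^{2}F'^{\,2}\,,
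\ee
and the same holds with $\wH_{\La}$ in place of $\dG(\omega)$.

Put $\Phi:=\varphi(u_{\La})$ and
$$
\mathcal E:=(\Delta^{2}+g^{2}\Phi^{2})^{1/2}\,,\qquad\vartheta(\Phi):=\arctan(g\Phi/\Delta)\,,\qquad\VV:=e^{i\vartheta(\Phi)\sigma_{2}/2}\,.
$$
Then $\VV^{*}(\Delta\sigma_{1}+g\Phi\sigma_{3})\VV=\mathcal E\sigma_{1}$. Applying \eqref{gauge} on each eigenspace of $\sigma_{2}$, we get
\be\label{rot}
\VV^{*}\wH_{\La}\VV=\dG(\omega)+\mathcal E\sigma_{1}+\tfrac18\|u_{\La}\|^{2}\vartheta'(\Phi)^{2}+\tfrac12\sigma_{2}J\,,
\ee
where $J:=\vartheta'(\Phi)\pi(u_{\La})-\frac i2\|u_{\La}\|^{2}\vartheta''(\Phi)$ is symmetric.

\subsection{Norm resolvent convergence}

\begin{theorem}\label{conv}
Suppose \eqref{H1}.
\begin{itemize}
\item[(i)] If \eqref{H2} holds, $\lambda_{\La}\to\lambda>0$ and $\alpha_{\La}\to\alpha\in\RE$, then
\be\label{nrc}
\lim_{\La\uparrow\infty}\big\|\BB_{\La}(\wH_{\La}^{\circ}+1)^{-1}\BB_{\La}^{*}-p_{-}\otimes(H_{\lambda,\alpha}^{\circ}+1)^{-1}\big\|=0\,.
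\ee
\item[(ii)] Without \eqref{H2}, let $\Delta_{\La}=g_{\La}^{2}(w_{\La}+1)$. If $g_{\La}$ grows sufficiently fast, then \eqref{nrc} holds with $H_{0,0}:=\dG(\Omega)$.
\end{itemize}
In both cases, for real $h,h'\in\dom(\omega)$,
$$
\BB_{\La}e^{i(\varphi(h)+\pi(h'))}\BB_{\La}^{*}\to e^{i(\varphi_{\Omega}(h)+\pi_{\Omega}(h'))}\quad\text{strongly,}
$$
and $\varphi(h)^{2}\le C\|h\|^{2}(\wH_{\La}^{\circ}+1)$.
\end{theorem}
\begin{proof}
The convergence of the Weyl operators follows from Lemma \ref{one}. From now on all operators are conjugated by $\BB_{\La}$, so that $\Phi=(w+1)x$ with $x=x_{\La}$. Put
$$
\varrho:=\frac{\Delta}{g^{2}(w+1)}\,,\qquad\gamma:=\frac1{g\varrho}\,,\qquad\tau:=\frac{g^{2}\|u_{\La}\|^{2}}{\Delta^{2}}=\frac{\gamma^{2}\|u_{\La}\|^{2}}{(w+1)^{2}}\,.
$$
Then $\mathcal E=\Delta(1+\gamma^{2}x^{2})^{1/2}$ and $\Delta\gamma^{2}=(w+1)/\varrho$. By \eqref{rot} and \eqref{bog}, up to an additive constant,
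\be\label{block}
\VV^{*}\wH_{\La}\VV=\tH_{\La}+(1+\sigma_{1})\mathcal E+\tfrac12\sigma_{2}J\,,\qquad\tH_{\La}=\dG(\Omega_{\La})+\mathcal V_{\La}\,,
\ee
$$
\mathcal V_{\La}=\tfrac12(w+1)(1-\varrho^{-1})\,x^{2}+\Delta\,U(\gamma x)+\frac{\tau}{8(1+\gamma^{2}x^{2})^{2}}+{\rm const}\,,
$$
where $U(y):=1+\frac12y^{2}-(1+y^{2})^{1/2}$. One has
$$
0\le\tfrac18y^{4}-U(y)\le\tfrac1{16}y^{6}\,,\qquad U(y)\ge c\min\{y^{4},y^{2}\}\,.
$$
The vector $u_{\La}$ lies in a spectral subspace on which $\Omega_{\La}\le\La$. So $|\vartheta'|\le g/\Delta$, $|\vartheta''|\le g^{2}/\Delta^{2}$ and the usual bounds on creation and annihilation operators give
\be\label{J}
\|J\xi\|\le C\sqrt\tau\,\|(\dG(\Omega_{\La})+\La)^{1/2}\xi\|+\tau\|\xi\|\,.
\ee

(i) By \eqref{par}, \eqref{H2} and \eqref{logC},
$$
(w+1)(\varrho-1)=\alpha_{\La}-12\lambda_{\La}c_{\La}=O(\log\La)\,,\qquad\varrho=1+O(\La^{-1}\log\La)\,.
$$
Moreover $\gamma^{2}\le C/w\le C/\La$ and $\Delta\ge cw^{2}\ge c\La^{2}$. Since $\|u_{\La}\|^{2}\le\La^{2}w$, also $\tau\le C$. Define
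$$
\lambda'_{\La}:=\tfrac18\Delta\gamma^{4}=\lambda_{\La}(1+w^{-1})\varrho^{-3}\,,\qquad
\alpha'_{\La}:=(\alpha_{\La}-12\lambda_{\La}c_{\La})\varrho^{-1}+12\lambda'_{\La}c_{\La}\,.
$$
Then $\lambda'_{\La}\to\lambda$ and $\alpha'_{\La}\to\alpha$. With a suitable constant, of size $O(\log^{2}\La)$, one has $\mathcal V_{\La}=\ :\!\mathsf P_{\La}(x)\!:-\,r_{\La}(x)$, where
$$
r_{\La}(x)=\lambda'_{\La}x^{4}-\Delta\,U(\gamma x)+\tfrac\tau8\big(1-(1+\gamma^{2}x^{2})^{-2}\big)\in[0,C\gamma^{2}(x^{2}+x^{6})]\,.
$$
Also $\mathcal V_{\La}\ge c\min\{x^{4},wx^{2}\}-Cx^{2}\log\La-C\log^{2}\La\ge-C\log^{2}\La$. Thus Lemma \ref{approx} applies. In particular $\tH_{\La}\to H_{\lambda,\alpha}$ in norm resolvent sense, and there is $z$ such that $\tH_{\La}+z\ge1$ for all large $\La$.

Put $L:=\tH_{\La}+(1+\sigma_{1})\mathcal E+z$. It equals $\tH_{\La}+z$ on $\ran(p_{-})$ and is at least $2\Delta$ on the orthogonal complement. The operator $\sigma_{2}$ exchanges these two subspaces. Since $\dG(\Omega_{\La})\le\tH_{\La}+C\log^{2}\La$, estimate \eqref{J}, applied to the component in $\ran(p_{-})$, gives
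$$
\|L^{-1/2}\sigma_{2}JL^{-1/2}\|\le C(\La/\Delta)^{1/2}\to0\,.
$$
Hence the resolvent at $-z$ of the right side of \eqref{block} differs from $p_{-}\otimes(\tH_{\La}+z)^{-1}$ by a term which tends to zero in norm. Finally,
$$
\|(\VV-1)(\tH_{\La}+z)^{-1/2}\|^{2}\le\gamma^{2}\|x(\tH_{\La}+z)^{-1/2}\|^{2}\le C\gamma^{2}c_{\La}\log^{2}\La\to0\,,
$$
so the conjugation by $\VV$ can be removed. The norms of the resolvents converge, hence so do the spectral infima, and \eqref{nrc} follows. The bound on $\varphi(h)^{2}$ follows from \eqref{phi}, because $\varphi(h)$ commutes with $\VV$ and $L+\frac12\sigma_{2}J\ge\frac12L$.

(ii) Here $\varrho=1$. Choose the constant in $\mathcal V_{\La}$ to be zero, so that $\mathcal V_{\La}\ge0$. For fixed $\La$ and $g\uparrow\infty$, one has $\gamma\to0$, $\tau\to0$, $\Delta\to\infty$, and $\mathcal V_{\La}\to0$ in every $L^{p}$. By \eqref{FK} and \eqref{HC}, $\tH_{\La}\to\dG(\Omega_{\La})$ in norm resolvent sense, and by \eqref{J} the errors of the preceding paragraph tend to zero. Choose $g_{\La}$ so large that all these errors are at most $1/\La$, and use Lemma \ref{one}. The bound \eqref{phi} now follows from $\tH_{\La}\ge\dG(\Omega_{\La})$.
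\end{proof}

\begin{theorem}\label{dyn}
In both cases of Theorem \ref{conv}, $j$ is not static along any sequence $\La_{n}\uparrow\infty$.
\end{theorem}
\begin{proof}
Write $L:=H_{\lambda,\alpha}^{\circ}$, and let $\Psi$ be its ground state (the vacuum in case (ii)). The map $\iota h:=\varphi_{\Omega}(h)\Psi$ extends to a bounded linear map from $\h$ to $\F$. By parity, its range is orthogonal to $\ker(L)=\CO\Psi$.

For $\chi,\chi'\in C_{c}(\RE)$, we have the strong convergence
\be\label{sand}
\BB_{\La}\,\chi(\wH_{\La}^{\circ})\varphi(h)\chi'(\wH_{\La}^{\circ})\,\BB_{\La}^{*}\to p_{-}\otimes\chi(L)\varphi_{\Omega}(h)\chi'(L)\,.
\ee
Indeed, by the bounds on $\varphi(h)^{2}$, truncating the field at height $N$ changes both sides by $O(1/N)$ in norm. The truncated operators converge strongly by Theorem \ref{conv}.

Suppose that $j$ is static along some sequence. Commute \eqref{field} with $\wH_{\La}$, pass to the limit by \eqref{sand}, and apply the result to $\Psi$. We obtain $\chi(L)(L^{3}\iota h-L\iota\omega^{2}h)=0$ for all $\chi$. Hence $L^{2}\iota h=\iota\omega^{2}h$ for every $h$ supported where $\omega$ is bounded. It follows that
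\be\label{inter}
\chi(L)\,\iota=\iota\,\chi(\omega)\qquad\text{for every bounded Borel function $\chi$.}
\ee
In case (ii), $\iota h$ is the one-boson vector $(2\Omega)^{-1/2}h$. Then \eqref{inter} gives $\Omega=\omega$, which is false.

In case (i), pass to the limit in \eqref{fsum}. For $h$ supported in $\{E/4\le\omega<E/2\}$ this gives $\|L\iota h\|\le\sqrt{2E}\,\|h\|$. By \eqref{inter}, different dyadic blocks have orthogonal images, so $\|L^{-1/2}\iota h\|\le C\|\omega^{-1}h\|$ for all $h$. Take $h_{M}:=u_{M}/w_{M}$ and $Y_{M}:=\int_{0}^{1}\varphi_{t}(h_{M})dt$. With $\mu$ as in \eqref{mu},
$$
\int Y_{M}^{2}\,d\mu\le2\|L^{-1/2}\iota h_{M}\|^{2}\le C/w_{M}\to0\qquad(M\uparrow\infty)\,.
$$
Since $\mu$ and $\PP$ are equivalent, $Y_{M}\to0$ in $\PP$-probability. But $Y_{M}$ is Gaussian under $\PP$, and by \eqref{krein} its variance is at least
$$
\frac1{2\pi}\int|\widehat{1_{[0,1]}}(\nu)|^{2}\,\frac{(1-D_{M}(\nu)/w_{M})^{2}}{1+D_{\infty}(\nu)}\,d\nu\,.
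$$
This has a positive limit, a contradiction.
\end{proof}

\begin{remark}\label{local}
By \eqref{sand}, equation \eqref{field} passes to the limit when $\langle u,h\rangle=0$. Thus $H_{\lambda,\alpha}$ generates the free field equation on these test functions, and the interaction is concentrated at the source.
\end{remark}

Combining Theorems \ref{nogo}, \ref{conv} and \ref{dyn}, we obtain the threshold.

\begin{theorem}\label{main}
Let $\omega\ge1$ and let $v\ne0$ be a form factor. The following are equivalent.
\begin{itemize}
\item[(a)] $\omega^{-3/2}v\in\h$.
\item[(b)] There are $g_{\La}$, $\Delta_{\La}$, unitaries $\BB_{\La}$ on $\F$ and a self-adjoint operator $L\ge0$ in $\F$ such that $\BB_{\La}(\wH_{\La}^{\circ}+1)^{-1}\BB_{\La}^{*}$ converges in norm to $p_{-}\otimes(L+1)^{-1}$, and $g_{\La}\sigma_{3}$ is not static along any sequence of cutoffs.
\item[(c)] There are sources $(\K_{n},K_{n})$ and couplings $V_{n}=B_{n}\otimes v_{n}$, with $v_{n}\in\h$ converging to $v$ in $L^{2}(\{\omega\le M\})$ for every $M$, such that $B_{n}$ is not static.
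\end{itemize}
If \textup{(a)} and \eqref{H2} hold, then the limit in \textup{(b)} can be taken to be any of the non-Gaussian Hamiltonians $H_{\lambda,\alpha}^{\circ}$.
\end{theorem}

\subsection{Outside the critical window}
We show that the choice of parameters in Theorem \ref{conv} is forced as soon as
\be\label{H3}
w_{\La}\ge c\,\La^{s}\qquad\text{for some $s>1$.}
\ee
We may and do assume $s<2$. Hypothesis \eqref{H1} is not needed here. By \eqref{D}, $D_{\La}(\nu)\ge c\min\{\nu^{2},|\nu|^{s},\La^{s}\}$. Therefore, by \eqref{Chat},
\be\label{var}
C_{\La,\kappa}(0)\le C(\kappa^{-1/2}+\kappa^{1/s-1})\,.
\ee
In particular $c_{\La}$ is bounded. For $M\le\La$ we put $y_{M}:=\varphi(u_{M})/w_{M}$, and $y:=y_{\La}$. These operators commute.

\begin{lemma}\label{mom}
Suppose \eqref{H3}. For any $E>0$ and any integer $k\ge1$ there are constants $C$ and $M_{0}$, independent of $g$, $\Delta$ and $\La$, such that
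$$
\||y-y_{M}|^{k}P_{E}\|\le C\,M^{-k(s-1)/2}\,,\qquad M_{0}\le M\le\La\,.
$$
\end{lemma}
\begin{proof}
Let $M\ge E$ be large, $M\le M'\le\min\{2M,\La\}$, and $Y:=y_{M'}-y_{M}=\varphi(h)$. Then $\langle\omega^{-2}h,u_{\La}\rangle=0$. With $\sigma^{2}:=CM^{-s}$, one has $\|\omega^{-1}h\|\le\sigma$ and $\|h\|\le2M\sigma$. Conjugation by $e^{it\pi(\omega^{-2}h)}$ leaves the interaction unchanged, and so
$$
\wH_{\La}^{\circ}\ge tY-\tfrac12t^{2}\sigma^{2}\,,\qquad t\in\RE\,.
$$
For real, bounded Lipschitz functions $F$ of $Y$, the localization formula is
\be\label{IMS}
\langle F\xi,\wH_{\La}^{\circ}F\xi\rangle={\rm Re}\langle F\xi,F\wH_{\La}^{\circ}\xi\rangle+\tfrac12\|h\|^{2}\|F'\xi\|^{2}\,.
\ee
Put $\ell^{2}:=M\sigma^{2}$. Take a smooth partition $\sum_{n\in\mathbb Z}\chi(Y/\ell-n)^{2}=1$, with $\chi$ supported in $[-1,1]$, and use $t=n\ell/\sigma^{2}$ on the $n$-th piece. Summing \eqref{IMS}, we obtain
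$$
\wH_{\La}^{\circ}\ge\frac{Y^{2}}{2\sigma^{2}}-CM\,.
$$
Apply this to $F\xi$, with $\xi\in\ran(P_{E})$ and $F=\min\{|Y|,N\}^{k}$. Use \eqref{IMS} again and let $N\uparrow\infty$. The numbers $N_{k}:=\||Y|^{k}P_{E}\|$ then satisfy $N_{0}\le1$, $N_{1}\le C\ell$ and
$$
N_{k+1}^{2}\le C\ell^{2}N_{k}^{2}+Ck^{2}\ell^{4}N_{k-1}^{2}\,.
$$
Hence $N_{k}\le C_{k}\ell^{k}$, where $\ell=CM^{(1-s)/2}$. Now write $y-y_{M}$ as a sum of dyadic differences. Minkowski's inequality in $L^{2k}$, for the joint spectral measure in a vector of $\ran(P_{E})$, concludes the proof.
\end{proof}

The classical potential of $y$ is
$$
W(y):=\tfrac12wy^{2}-\mathcal E=\tfrac12w(r-g)^{2}+{\rm const}\,,\qquad r:=(\delta^{2}+y^{2})^{1/2}\,,\quad\delta:=\frac\Delta{gw}\,.
$$
Its minima are at $\pm y_{0}$, where $y_{0}:=(\max\{g^{2}-\delta^{2},0\})^{1/2}$, and there $r$ equals $r_{0}:=\max\{g,\delta\}$. We denote by $d:=||y|-y_{0}|$ the distance from the minima.

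\begin{lemma}\label{wells}
Suppose \eqref{H3}. If, along a sequence $\La\uparrow\infty$, one has $g\ge g_{0}>0$ and $\lambda_{\La}+|\alpha_{\La}|\to\infty$, then $\|P_{E}\,d\,P_{E}\|\to0$ for every $E$.
\end{lemma}
\begin{proof}
Put $\theta:=(y_{0}+1)/(r_{0}+1)$ and $\kappa:=w(\theta^{2}+1-g/r_{0})\le2w$. We claim that $\kappa\to\infty$. If $\kappa$ were bounded along a subsequence, then $r_{0}\le g(1+C/w)$ there. So $\Delta/g^{2}-w=w(\delta/g-1)$ would be bounded from above, and $\theta\ge c(y_{0}+1)/g$. Then $w/g^{2}$ and $wy_{0}^{2}/g^{2}\ge w(1-\delta/g)$ would be bounded from above too. Thus $\lambda_{\La}$ and $\alpha_{\La}$ would be bounded, contrary to the hypothesis.

One has
$$
W-\min W=\tfrac12w(r-r_{0})^{2}+w(r_{0}-g)(r-r_{0})\,.
$$
The second term is present only when $y_{0}=0$, and then $r\ge r_{0}$. The quantity $|r-r_{0}|=d\,(|y|+y_{0})/(r+r_{0})$ is comparable, with absolute constants, to $d\,(y_{0}+d)/(r_{0}+d)$. Moreover
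$$
\theta\min\{d,1\}\le\frac{y_{0}+d}{r_{0}+d}\le\theta\max\{d,1\}\,.
$$
Using $r_{0}\ge g_{0}$ for the second term, we get
\be\label{W}
c\,\kappa\min\{d^{4},d\}\le W-\min W\le C\kappa(d^{2}+d^{4})\,.
\ee

By \eqref{bog} and the Hellmann--Feynman formula, $e_{\La}'(\kappa)=\frac12C_{\La,\kappa}(0)$. So, by \eqref{var}, $e_{\La}(\kappa)\le e_{\La}(0^{+})+C\kappa^{1/s}$. Since $\Delta\sigma_{1}+g\Phi\sigma_{3}\ge-\mathcal E$ and $\dG(\omega)-\frac12wy^{2}\ge e_{\La}(0^{+})$,
\be\label{lower}
\wH_{\La}\ge e_{\La}(0^{+})+W(y)\,.
\ee
For an upper bound, let $\psi$ be the ground state of the quadratic Hamiltonian in \eqref{bog}, translated by $y_{0}\omega^{-2}u_{\La}$ in the field $\varphi$. This translation leaves $\dG(\omega)-\frac12wy^{2}$ invariant, so the expectation of that operator in $\psi$ is at most $e_{\La}(\kappa)$. In the state $\psi$, the variable $y$ is Gaussian with mean $y_{0}$ and variance $(1+\kappa/w)^{2}C_{\La,\kappa}(0)\le C\kappa^{1/s-1}$.

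If $\delta\le g/2$, then $w\le C\kappa$. We tensor $\psi$ with the lowest eigenvector of $\Delta\sigma_{1}+gwy_{0}\sigma_{3}$. The energy of this state is at most $e_{\La}(\kappa)+\min W+Cw\kappa^{1/s-1}$.

If $\delta>g/2$, we use $\VV(\xi_{-}\otimes\psi)$, with $\xi_{-}$ a unit vector in $\ran(p_{-})$. By \eqref{rot} and \eqref{W}, its energy is at most
$$
e_{\La}(\kappa)+\min W+C\kappa^{1/s}+\frac{\|u_{\La}\|^{2}}{8w^{2}\delta^{2}}\,.$$
Here $\delta^{-2}\le4r_{0}^{-2}\le C\theta^{2}\le C\kappa/w$, so the last term is at most $C\La^{2}w^{-2}\kappa=o(\kappa)$.

In both cases $\inf\sigma(\wH_{\La})\le e_{\La}(0^{+})+\min W+o(\kappa)$. By \eqref{lower} and \eqref{W}, $\|P_{E}\min\{d^{4},d\}P_{E}\|\to0$. Since $d\le\ep+C_{\ep}\min\{d^{4},d\}$ for every $\ep>0$, the assertion follows.
\end{proof}

\begin{theorem}\label{window}
Suppose \eqref{H3}. If $\lambda_{\La}+|\alpha_{\La}|\to\infty$ along a sequence of cutoffs, then $j$ is static along it. In particular, if $g_{\La}^{2}=o(w_{\La})$, then $j$ is static for every choice of $\Delta_{\La}$.
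\end{theorem}
\begin{proof}
It suffices to prove the assertion along a subsequence of any given subsequence. If $g\to0$, it follows from \eqref{ad}. So let $g\ge g_{0}$. Fix $E$ and write $P=P_{E}$. Use \eqref{field} with $h=\omega^{-2}u_{\La}/w$, for which $\|h\|\le w^{-1/2}$. By \eqref{fsum} and \eqref{ad},
$$
\|P(j+y)P\|\le E\sqrt{2E}\,w^{-1/2}\to0\,.
$$
If $y_{0}\to0$, then $\|PyP\|\to0$ by Lemma \ref{wells}, and we are done. So let $y_{0}\ge\ep>0$. Define
$$
F(t):=\max\{-y_{0},\min\{y_{0},2t\}\}\,.
$$
Then $|y-F(y_{M})|\le d+2|y-y_{M}|$. By Lemmata \ref{mom} and \ref{wells},
\be\label{first}
\limsup_{\La}\|P(y-F(y_{M}))P\|\le CM^{-(s-1)/2}\,.
\ee
The derivative $F'(y_{M})$ is bounded by $2$, and it vanishes unless $|y_{M}|\le y_{0}/2$. In that case either $d\ge\ep/4$ or $|y-y_{M}|\ge\ep/4$. By the same lemmata and Chebyshev's inequality, for every $k$,
$$
\limsup_{\La}\|F'(y_{M})P\|\le C_{k,\ep}\,M^{-k(s-1)/2}\,.
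$$
Apply \eqref{gauge} to $tF(y_{M})$ and argue as in Lemma \ref{apriori}. This gives
$$
\|[\wH_{\La},PF(y_{M})P]\|\le\sqrt{2E}\,\|u_{M}/w_{M}\|\,\|F'(y_{M})P\|\,,\qquad\|u_{M}/w_{M}\|\le CM\,.
$$
Choose $k$ with $k(s-1)/2\ge2$. Together with \eqref{ad} and \eqref{first}, we get
$$
\limsup_{\La}\|[\wH_{\La},PjP]\|\le C\big(M^{-(s-1)/2}+M^{-1}\big)\,,
$$
and $M$ is arbitrarily large.
\end{proof}

\begin{remark}
Suppose \eqref{H1} and \eqref{H3}. Then any sequence of spin-boson Hamiltonians with $\La\uparrow\infty$ has a subsequence of one of three kinds: the source is static; or the Hamiltonians converge to some $H_{\lambda,\alpha}^{\circ}$ with $\lambda>0$; or $\alpha_{\La}$ converges and $\lambda_{\La}\to0$. The third kind is the boundary of the window, where the quartic term disappears. We have not classified its limits beyond Theorem \ref{conv}(ii).
\end{remark}

\subsection{Models of quantum field theory.}\label{QFT}
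Consider first a point source for the Klein--Gordon field in $\RE^{d}$. Here $\omega=(k^{2}+1)^{1/2}$ and $u=(2\pi)^{-d/2}$, so that the formal interaction is $g\sigma_{3}$ times the value of the field at the origin. Condition \eqref{old} means $d\le2$, while \eqref{new} means $d\le3$. For $d=3$ one has
$$
w_{\La}=\frac{\La}{2\pi^{2}}+O(1)\,,\qquad D_{\infty}(\nu)=\frac{\sqrt{1+\nu^{2}}-1}{4\pi}\,,
$$
and $\Omega^{2}-1$ is a Laplacian with a point interaction at the origin \cite{AGHH}. Theorem \ref{conv}(i) applies, with $g_{\La}$ of order $\La^{1/2}$ and $\Delta_{\La}$ of order $\La^{2}$. It yields non-Gaussian Hamiltonians without cutoff for a relativistic field in $3+1$ dimensions. By Remark \ref{local}, the field obeys the Klein--Gordon equation away from the origin. For $d\ge4$, every point source is static.

For a point source of nonrelativistic bosons, $\omega=k^{2}+1$ and $v=1$. Condition \eqref{old} means $d\le3$, the range treated in \cite{LSTT}, while \eqref{new} means $d\le5$. For $d=4,5$ the quantity $w_{\La}$ is of order $\La^{(d-2)/2}$, so Theorem \ref{conv}(i) gives non-Gaussian limits in both dimensions. For $d=5$, Theorem \ref{window} shows in addition that the source freezes unless the bare coupling diverges. For $d\ge6$, every point source is static.

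Finally, Theorem \ref{nogo} requires neither a mass nor commuting couplings. An electric point dipole coupled to photons has $\omega=|k|$ and $v_{i}=|k|^{1/2}e_{i}(k)$, where the $e_{i}$ are the components of the polarization vectors. The Chew--Low model \cite{CL} has $\omega=(k^{2}+1)^{1/2}$ and $v_{i}=k_{i}\,\omega^{-1/2}$ for each isospin component. In both cases no nontrivial linear combination of the form factors satisfies \eqref{new} at large momenta. Hence the dipole and the nucleon become static in the point limit, whatever internal structure, counterterms and coupling constants they are given.

\end{document}
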